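\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\US}{\mathrm{US}}
\newcommand{\IS}{\mathrm{IS}}
\newcommand{\SK}{\mathrm{SK}}
\newcommand{\CVNRD}{\mathrm{CVNRD}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The Exact Accuracy Threshold of Sparsification}
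\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How accurately can a sum of nonnegative functions be approximated by a few of its reweighted terms? Khanna, Putterman and Sudan recently gave a structural theory of this problem for arbitrary real-valued codes. Their upper and lower bounds refer to very different accuracies, and the lower bound covers only unbiased random schemes. We give a theory that is exact in the accuracy, at every approximation factor, and that compares sparsifiers with all other data structures.

Our main theorem attaches to every code $C\subseteq\R_{\ge0}^m$ and every $\gamma>1$ a combinatorial parameter $N$. Independent importance sampling of about $N$ terms achieves factor $(1+\eta)\gamma$, while every sparsifier that achieves factor $(1-\eta)\gamma$ needs about $N$ terms. Here ``about'' hides only $\poly(\gamma,1/\eta,\log m)$. Using this theorem and its methods we obtain:
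(1) independent sampling matches arbitrary sparsifiers at the same accuracy;
(2) a \emph{square law}: any data structure with factor $K$ yields a sparsifier of nearly the same size with factor about $K^2$, the exponent $2$ is optimal, and conversely the square root can always be extracted with a polynomial loss in size;
(3) a phase diagram for every infinite family of functions, with two explicit critical factors that separate sparsifiers of size $\Omega(m)$, $O(\log m)$ and $O(1)$; and
(4) exact thresholds for clustering in general metrics and for metric-valued graph energies.
\end{abstract}

\tableofcontents

\section{Introduction}

A \emph{real-valued code} is a set $C\subseteq\R_{\ge0}^m$. To sparsify it is to find a few weighted coordinates from which the total weight of every codeword can be read off approximately. This paper determines, for every code, which approximation factors a sparsifier of a given size can reach.

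\subsection{Background}

\paragraph{From Graphs to Real-Valued Codes.}
The subject began with the cut sparsifiers of Bencz\'ur and Karger~\cite{BK96} and the spectral sparsifiers of~\cite{ST11,BSS12}. Optimal or nearly optimal bounds are now known for sums of norms~\cite{JLLS23}, $\ell_1$ subspaces~\cite{RR26}, linear codes~\cite{KPS24,BKMT26} and sums of submodular functions~\cite{BCCHZ26}. The same problem is studied in geometry under the name of coresets~\cite{LS10,FL11}. In each case we have nonnegative functions $f_1,\dots,f_m$, and the code consists of the vectors $(f_1(x),\dots,f_m(x))$.

For $\{0,1\}$-valued codes, Brakensiek and Guruswami~\cite{BG25} showed that the optimal size is given, up to logarithms, by the largest identity submatrix. Lovett, Meka and Wang~\cite{LMW26} reduced the overhead to essentially one logarithm. Khanna, Putterman and Sudan~\cite{KPS26} then treated all real-valued codes. Their parameter $\CVNRD$ measures the largest nearly block-diagonal submatrix whose blocks contain all patterns over two separated values.

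\paragraph{What Is Lost in the Accuracy.}
For Boolean codes the accuracy hardly matters, since an identity matrix cannot be sparsified to any factor. For real-valued codes it is a central parameter. The code $\{1,2\}^m$, for example, is trivial to approximate within a factor $2$, and has no small $(1\pm\frac18)$-sparsifier.

The general theorem of~\cite{KPS26} does not locate such transitions. Its upper bound for error $\eps$ uses blocks whose two values differ by a relative gap of order $\eps^4/\log^8m$, while its lower bound needs a gap of $10\eps$. Moreover, the lower bound is stated only for coordinate-wise unbiased schemes, and its extension to all sparsifiers is left there as a conjecture. Finally, the theorem says nothing about large approximation factors, or about summaries other than reweighted subsets. We therefore ask:

\begin{center}
\emph{At exactly which accuracy does a code become compressible, and does the answer\\ depend on the method of compression?}
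\end{center}

\subsection{Our Contributions}

Throughout, $m\ge2$, and $C\ne\{0\}$ is closed under multiplication by nonnegative scalars, which costs no generality. We write $c(S)=\sum_{j\in S}c_j$. For $K\ge1$, a number $a$ is a \emph{$K$-approximation} of $b$ if $b/K\le a\le Kb$. We compare three methods of compression. As in~\cite{KPS26}, each is measured on the worst subset of coordinates.

\begin{definition}\label{def:models}
A \emph{$K$-sparsifier} of $S\subseteq[m]$ is a vector $w\in\R_{\ge0}^m$ supported in $S$ such that $\ip wc$ is a $K$-approximation of $c(S)$ for every $c\in C$.
\begin{enumerate}
\item \emph{(Sparsifiers)} $\US(C,K)$ is the least $s$ such that every $S$ has a $K$-sparsifier with at most $s$ nonzero entries.
\item \emph{(Importance sampling)} $\IS(C,K)$ is the infimum of all $s$ such that every $S$ has probabilities $(p_j)_{j\in S}$ with $\sum_jp_j\le s$ and the following property. Keeping each $j$ independently with probability $p_j$ and weight $1/p_j$ gives a $K$-sparsifier of $S$ with probability at least $1-1/m$.
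\item \emph{(Sketches)} $\SK(C,K)$ is the least number of bits into which $S$ can be encoded so that a decoder, given the encoding and any $c\in C$, outputs a $K$-approximation of $c(S)$. Both parties know $C$ and may share random coins. For each $S$, all answers must be correct simultaneously with probability at least $2/3$.
\end{enumerate}
\end{definition}

Up to rescaling, a $(1\pm\eps)$-sparsifier is the same as a $K$-sparsifier with $K^2=\frac{1+\eps}{1-\eps}$. Markov's inequality gives $\US(C,K)\le4\,\IS(C,K)$.

\subsubsection{A Classification at Every Accuracy}

Our obstruction is a relaxation of the one defining $\CVNRD$. The entries need not cluster around two values, and the gap may be arbitrarily large.

\begin{definition}\label{def:witness}
Let $\gamma>1$ and $0<\rho<1$. A \emph{$(\gamma,\rho)$-witness} is a set $A\subseteq[m]$, partitioned into blocks $A_1,\dots,A_r$, such that for every $b$ and every $B\subseteq A_b$ some $c\in C$ satisfies:
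\begin{enumerate}
\item \emph{(High entries)} $1\le c_j\le2$ for $j\in B$;
\item \emph{(Low entries)} $c_j\le1/\gamma$ for $j\in A_b\setminus B$;
\item \emph{(Off-block weight)} $c(A\setminus A_b)\le\rho|A_b|$.
\end{enumerate}
We write $N(C,\gamma,\rho)$ for the largest size $|A|$ of such a witness.
\end{definition}

\begin{theorem}\label{thm:main}
Let $\gamma>1$, $0<\eta<1/2$, $\rho=(\eta/(100\gamma))^2$ and $N=N(C,\gamma,\rho)$.
\begin{enumerate}
\item If $1\le K\le(1-\eta)\gamma$, then $\US(C,K)=\Omega\!\left(\dfrac{\eta^4}{\gamma^2\log(m\gamma/\eta)}\cdot N\right)$.
\item $\IS(C,(1+\eta)\gamma)=O\!\left(\dfrac{\gamma^2\log^7(m\gamma/\eta)}{\eta^4}\cdot N\right)$.
\end{enumerate}
\end{theorem}

Thus the gap $\gamma$ inside the blocks \emph{is} the achievable approximation factor. A witness to $\CVNRD(C,\eps,\chi,\rho)$ is a witness in our sense with $1/\gamma=(1-\eps)(1+\eps\chi)$. So the first part extends the $\CVNRD$ lower bound to all sparsifiers, as conjectured in~\cite{KPS26}, for $\chi\le1/2$ and $\rho$ a small multiple of $\eps^2$, at the cost of $\poly(1/\eps,\log m)$ in the size.

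\subsubsection{A Square Law for Sketches}

The same parameter governs arbitrary data structures, but at a different accuracy.

\begin{theorem}\label{thm:sketch}
In the notation of Theorem~\ref{thm:main}, let $D\le N$ be the largest size of a witness with a single block.
\begin{enumerate}
\item If $1\le K^2\le(1-\eta)\gamma$, then $\SK(C,K)\ge\eta^4N/113-1$.
\item $\SK(C,(1+\eta)\sqrt\gamma)\le DN\cdot\poly(\gamma,1/\eta,\log m)$.
\end{enumerate}
\end{theorem}

Applying both theorems with $\eta/4$ in place of $\eta$, and with $\gamma=K/(1-\eta/4)$ or $\gamma=K^2/(1-\eta/4)$, eliminates the parameter $N$.

\begin{corollary}\label{cor:equiv}
For every code $C$, every $K\ge1$ and every $0<\eta<1/2$, with $\Pi=\poly(K,1/\eta,\log m)$,
\begin{align*}
\IS(C,(1+\eta)K)&\le\Pi\cdot\US(C,K),\\
\IS(C,(1+\eta)K^2)&\le\Pi\cdot(\SK(C,K)+1),\\
\SK(C,(1+\eta)\sqrt K)&\le\Pi\cdot\US(C,K)^2.
\end{align*}
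\end{corollary}

The first line says that bias, correlation and deterministic selection gain only a factor $\Pi$ over independent sampling. The second says that every method of compression can be replaced by sampling, if one squares the approximation factor. It is in the spirit of the theorem of Andoni, Krauthgamer and Razenshteyn~\cite{AKR15} that sketchable norms are embeddable. The third says that the square can always be undone by a nonlinear decoder.

The exponent $2$ cannot be lowered. For the multiples of $\{1,\gamma\}^m$, the number $|S|$ is a sketch with factor $\sqrt\gamma$, but sparsifiers with any fixed factor below $\gamma$ have size $\Omega(m)$ by Lemma~\ref{lem:block}.

\subsubsection{Three Phases for Infinite Families}

A coreset problem is given by a loss $f:\mathcal A\times\mathcal X\to\R_{\ge0}$, where $\mathcal A$ is a set of data points and $\mathcal X$ is a set of queries. A list $a_1,\dots,a_m$ of points, with repetitions allowed, defines the sum $F(x)=\sum_jf(a_j,x)$ and hence a code. We ask how the sparsifier size grows with $m$.

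\begin{definition}\label{def:critical}
A list $a_1,\dots,a_k$ is \emph{$\gamma$-shattered} if for every $B\subseteq[k]$ there are a query $x$ and $\lambda>0$ with $f(a_j,x)\ge\gamma\lambda$ for $j\in B$ and $f(a_j,x)\le\lambda$ for $j\notin B$. It is a \emph{$(k,\delta)$-diagonal} if there are queries $x_1,\dots,x_k$ with $f(a_j,x_i)<\delta f(a_i,x_i)$ whenever $i\ne j$.

The \emph{critical factor} $\gamma(f)$ is $\infty$ if $(k,\delta)$-diagonals exist for all $k\ge2$ and $0<\delta<1$. Otherwise it is the supremum of all $\gamma>1$ for which arbitrarily long lists are $\gamma$-shattered, and it is $1$ if there is no such $\gamma$. The \emph{weighted critical factor} $\gamma_w(f)\ge\gamma(f)$ is the critical factor of the loss $((a,\omega),x)\mapsto\omega f(a,x)$, where $\omega>0$.
\end{definition}

\begin{theorem}\label{thm:phases}
For every loss $f$ and every fixed $K>1$, the worst-case size of a $K$-sparsifier of a sum of $m$ terms is:
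\begin{enumerate}
\item $\Omega(m)$, if $K<\gamma(f)$;
\item unbounded but $O(\log m)$, if $\gamma(f)<K<\gamma_w(f)$;
\item $O(1)$, even for weighted sums, if $K>\gamma_w(f)$.
\end{enumerate}
Weighted sums need $\Omega(m)$ terms whenever $K<\gamma_w(f)$. For the code of a list of $m$ points, the worst-case sketch size is $\Omega(m)$ if $K<\sqrt{\gamma(f)}$ and $\poly(\log m)$ if $K>\sqrt{\gamma(f)}$. The implied constants depend on $f$ and $K$.
\end{theorem}

In particular, away from the critical factor no family has a rate such as $\sqrt m$ or $\log^2m$. The logarithm is necessary (Remark~\ref{rmk:log}).

\subsubsection{Applications}

\begin{theorem}\label{thm:apps}
\begin{enumerate}
\item \emph{(Semialgebraic losses)} Let $f$ be semialgebraic. Either sums of $m$ terms have $K$-sparsifiers of size $O(\log m)$ for every $K>1$, or for all $K$ and $m$ there is a sum of $m$ terms from which a $K$-sparsifier can drop no term.
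\item \emph{(Clustering)} Fix $k\ge1$ and $z>0$. In every metric space, the cost $\sum_j\dist(a_j,X)^z$ over sets $X$ of at most $k$ centers has $K$-sparsifiers of size $O(\log m)$ for each $K>3^z$. For each $K<3^z$, some instances in $\ell_\infty$ need $\Omega(m)$ points.
\item \emph{(Metric energies)} Fix an integer $k\ge2$ and $p\ge1$. Let $\Gamma_k(n)=O(n^{1+1/k})$ be the largest number of edges in an $n$-vertex graph without cycles of length at most $2k$. Consider the energy $\sum_{uv\in E}d(u,v)^p$ of an $n$-vertex simple graph, where $d$ ranges over all pseudometrics on the vertices. For each $K>(2k-1)^p$ it has a $K$-sparsifier with $\Gamma_k(n)\cdot\poly(\log n)$ edges. For each $K<(2k-1)^p$, some graphs need $\Omega(\Gamma_{k-1}(n))$ edges.
\end{enumerate}
\end{theorem}

The last item shows that sums of distances obey the same trade-off as the spanners of Alth\"ofer et al.~\cite{ADDJS93}. It complements the theorem of~\cite{KPS26} for $d(u,v)=|x_u-x_v|$.

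\paragraph{What We Do Not Prove.}
Our upper bounds are existential. The sizes in Theorem~\ref{thm:main} match only up to the stated factors, so it does not replace the constant-factor results known for particular classes. We do not know whether the factor $D$ in Theorem~\ref{thm:sketch} is needed, and we make no claim at the critical factors themselves.

\subsection{Technical Overview}

\paragraph{Brackets in Place of Covers.}
The upper bound of~\cite{KPS26} peels off shattered blocks, subsamples them to reduce the off-block weight, and covers what remains. We keep their peeling and subsampling, but replace the covers.

A level set $\{j:c_j\ge s\}$ is a partial concept if the entries between $s/\gamma$ and $s$ are left unlabeled. The disambiguation theorem of Alon, Hanneke, Holzman and Moran~\cite{AHHM21} completes all these concepts using few sets. Integrating over $s$ gives a vector $z$ with $c\le z\le\gamma c$ whose weight is preserved almost exactly by sampling. We sample only once, so the factor $\gamma$ does not compound.

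This also explains the square law. A sparsifier evaluates $c$, and pays $\gamma$ on each side. A decoder may evaluate $z$ instead, and pays $\gamma$ in total. For bounded classes and additive error, a sharp correspondence between the scales of shattering and of uniform convergence is due to Aiyer, Mansour, Moran, Shao and Waknine~\cite{AMMSW26}, refining~\cite{ABCH97}.

\paragraph{Making the Test Independent of the Sparsifier.}
For a single block, the lower bound tests one codeword that is high on the retained coordinates and one that is low on them. With many blocks the second test breaks down. Its off-block part may fall on coordinates of very large weight, and since the test depends on the sparsifier, no averaging argument applies.

We reverse the order of the choices. There are few small sparsifiers, so one of them serves many sets $S$. By concentration of measure, these sets come close to a \emph{fresh} random set $B$. The codeword that is high on $B$ is then a valid test, and it is independent of the sparsifier.

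\paragraph{Removing the Dependence on $m$.}
For infinite families, symmetrization gives samples whose size does not depend on $m$. The absence of diagonals splits an unweighted sum into $O(\log m)$ layers, much as in the peeling argument of Varadarajan and Xiao~\cite{VX12}. For weighted sums it bounds the total sensitivity of~\cite{LS10}.

\section{Preliminaries}

\subsection{Shattering and Disambiguation}

A \emph{partial class} on a finite set $U$ is a set $\calH\subseteq\{0,1,*\}^U$. It \emph{shatters} $A\subseteq U$ if every vector of $\{0,1\}^A$ is the restriction of a member of $\calH$.

By the Sauer--Shelah lemma~\cite{Sau72,She72}, a family of more than $\sum_{i<t}\binom di$ subsets of a $d$-set shatters a set of size at least $t$. In particular, a family of more than $2^{d-1}$ subsets shatters a set of size at least $d/2$. For partial classes we use the following substitute, whose short proof we recall.

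\begin{lemma}[\cite{AHHM21}]\label{lem:disamb}
Let $\calH$ be a partial class on at most $m$ points that shatters no set of size $d$, and let $L=\lceil\log_2(m+1)\rceil$. There is a map $h\mapsto Q(h)\subseteq U$, taking at most $2^{(d-1)L^2}$ values, with $h^{-1}(1)\subseteq Q(h)\subseteq U\setminus h^{-1}(0)$ for every $h\in\calH$.
\end{lemma}

\begin{proof}
Let $\sigma(\calH')$ count the sets shattered by $\calH'$, and put $\calH'_{j,y}=\{h\in\calH':h(j)=y\}$. Then $\sigma(\calH')\ge\sigma(\calH'_{j,0})+\sigma(\calH'_{j,1})$. Indeed, a set shattered by either subclass omits $j$. If both subclasses shatter it, then $\calH'$ also shatters its union with $\{j\}$.

Given $h$, scan $U$ in a fixed order, starting with $\calH'=\calH$. At $j$, predict the bit $y$ that maximizes $\sigma(\calH'_{j,y})$, breaking ties toward $0$. If $h(j)=1-y$, call $j$ a mistake, label it $1-y$, and replace $\calH'$ by $\calH'_{j,1-y}$. Otherwise label it $y$. Let $Q(h)$ be the set of points labeled $1$.

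Each mistake at least halves $\sigma(\calH')$, and $h$ stays in $\calH'$. Since $\sigma(\calH)\le(m+1)^{d-1}$, there are at most $(d-1)L$ mistakes. Their positions determine $Q(h)$, which leaves at most $(m+1)^{(d-1)L}$ possibilities.
\end{proof}

\subsection{Concentration Bounds}

If $X$ is binomial with mean $\mu$, then for $0<\eps\le1$ and $b\ge0$ the Chernoff bound gives
\begin{equation}\label{eq:chernoff}
\Pr[\,|X-\mu|>\eps\mu+b\,]\le2e^{-\eps b/3}.
\end{equation}
A \emph{$\beta$-random} subset of $U$ contains each element independently with probability $\beta$.

\begin{lemma}\label{lem:near}
Let $B$ be a $\beta$-random subset of $U$, and let $\calS$ be a nonempty family of subsets of $U$. Let $S(B)\in\calS$ minimize $|B\triangle S(B)|$. Then $\E|B\triangle S(B)|\le\sqrt{\tfrac12|U|\ln(1/\Pr[B\in\calS])}$.
\end{lemma}

\begin{proof}
Let $t$ be the expectation. The distance to $\calS$ is $1$-Lipschitz and vanishes on $\calS$. So McDiarmid's inequality~\cite{McD89} gives $\Pr[B\in\calS]\le e^{-2t^2/|U|}$.
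\end{proof}

\section{Warm-Up: A Single Block}

\begin{lemma}\label{lem:block}
Suppose that for each $B\subseteq[m]$ some $c\in C$ is at least $\gamma$ on $B$ and at most $1$ elsewhere. If $1\le K<\gamma$, then every $K$-sparsifier of $[m]$ has at least $\frac{\gamma^2-K^2}{\gamma^2+\gamma K^2}\,m$ nonzero entries.
\end{lemma}

\begin{proof}
Let $w$ be a $K$-sparsifier with support $T$ and total weight $W$. Take first $B=\{j:w_j>K\}$. The inequality $\ip wc\le Kc([m])$ gives $\sum_{j\in B}(w_j-K)c_j\le Km$. Hence $W\le K|T|+Km/\gamma$.

Now take $B=[m]\setminus T$. Then $W\ge\ip wc\ge\gamma(m-|T|)/K$. Comparing the two bounds on $W$ proves the lemma.
\end{proof}

\section{Classifying Finite Codes}

\subsection{Lower Bounds}

All approximation guarantees pass from codewords to sums of codewords. We use this to test all blocks at once.

\begin{lemma}\label{lem:average}
Let $A$ be a $(\gamma,\rho)$-witness. For each $B\subseteq A$ there is a sum of codewords $v^B$ whose restriction to $A$ has the form $u^B+y^B$, where $u^B,y^B\ge0$ and
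\[
1\le u^B_j\le2\quad(j\in B),\qquad u^B_j\le1/\gamma\quad(j\in A\setminus B),\qquad y^B(A)\le\rho|A|.
\]
Moreover, for each $\beta$ there is $A'\subseteq A$ with $|A'|\ge|A|/2$ such that $\E\,y^B_j\le2\rho$ for every $j\in A'$, where $B$ is a $\beta$-random subset of $A$.
\end{lemma}

\begin{proof}
Add up, over all $b$, the codeword for the pattern $B\cap A_b$. Let $u^B$ collect the entries of each codeword on its own block, and let $y^B$ collect the remaining entries. Since $\sum_{j\in A}\E\,y^B_j\le\rho|A|$, at least half of these expectations are at most $2\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 1]
Let $A$ be a witness of size $N$, and let $s=\US(C,K)$. Put $\beta=\eta/(100\gamma)$, so that $\rho=\beta^2$. Take $A'$ from Lemma~\ref{lem:average}, and write $N'=|A'|$ and $\mu=\beta N'$.

\emph{One sparsifier serves many sets.} For each $S\subseteq A'$, fix a $K$-sparsifier with at most $s$ nonzero entries. Testing it on the codeword for the pattern $\{j\}$ shows that its $j$th weight is at most $K(2+2m)\le4\gamma m$. Round all weights down to multiples of $\beta$. As $\beta\le\eta/(100K)$, the rounded vector $w$ satisfies
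\begin{equation}\label{eq:rounded}
\frac{1-\eta/100}{K}\,v(S)\le\ip wv\le K\,v(S)
\end{equation}
for every sum of codewords $v$.

There are at most $R^s$ rounded vectors, where $R=1+m(4\gamma m/\beta+1)$. Hence a single vector $w$ is the rounded sparsifier of all sets in a family $\calS$ that contains a $\beta$-random subset of $A'$ with probability at least $R^{-s}$. Fix this $w$. Let $T$ be its support and $W$ its total weight.

Let $B$ be a $\beta$-random subset of $A$, and let $S(B)\in\calS$ be nearest to $B\cap A'$. By Lemma~\ref{lem:near}, the expected distance is at most $t=\sqrt{N's\ln R/2}$. Suppose, for a contradiction, that
\begin{equation}\label{eq:suppose}
t\le\frac{\eta\mu}{100}\qquad\text{and}\qquad s\le\frac{\eta\mu}{100\gamma}.
\end{equation}

\emph{The total weight is small.} Since $\E|S(B)|\le\mu+t$, some $S\in\calS$ has $|S|\le\mu+t$. Apply the upper bound of \eqref{eq:rounded} to this $S$ and to $v^T$. As $\rho N\le2\beta\mu$, we get
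\[
W\le\ip w{v^T}\le K\Big(2s+\frac{\mu+t}{\gamma}+\rho N\Big)\le\frac{K\mu}{\gamma}\Big(1+\frac\eta{20}\Big).
\]

\emph{The total weight is large.} Apply the lower bound of \eqref{eq:rounded} to $S(B)$ and $v^B$, and take expectations. We have $\E\,v^B(S(B))\ge\E|B\cap S(B)|\ge\mu-t$. On the other side, $w$ is fixed and supported in $A'$. Therefore
\[
\frac{(1-\eta/100)^2\mu}{K}\le\E\ip w{v^B}\le W\Big(\frac1\gamma+2\beta+2\rho\Big)\le\frac W\gamma\Big(1+\frac\eta{20}\Big).
\]

Together the two bounds give $1-\eta/100\le(K/\gamma)(1+\eta/20)\le(1-\eta)(1+\eta/20)$, which is false. So one of the inequalities in \eqref{eq:suppose} fails. If the first fails, then $s>2\gamma^2\beta^4N'/\ln R$. If the second fails, then $s>\beta^2N'$. Both imply the stated bound, since $\ln R=O(\log(m\gamma/\eta))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sketch}, part 1]
Let $A$ be a witness of size $N$, let $\beta=\eta/2$, and consider a sketch with $s$ bits. Fix the coins so that it succeeds on a $\beta$-random subset of $A$ with probability at least $2/3$. Some encoding is then shared by a family $\calS$ of successful sets of probability at least $\frac23\cdot2^{-s}$.

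For $S,S'\in\calS$ the decoder gives the same answers, so $v(S)\le K^2v(S')$ for every sum of codewords $v$. Taking $v=v^{S\setminus S'}$ gives
\[
|S\setminus S'|\le K^2\big(|S'|/\gamma+\rho N\big)\le(1-\eta)|S'|+\gamma\rho N.
\]
Apply this to the members of $\calS$ nearest to two independent $\beta$-random subsets of $A$, and take expectations. With $t=\sqrt{N(s+1)/2}$, Lemma~\ref{lem:near} yields
\[
\beta(1-\beta)N-2t\le(1-\eta)\beta N+t+\gamma\rho N.
\]
Thus $3t\ge\eta^2N/4-\gamma\rho N$. So $t\ge\eta^2N/15$, and $s+1\ge\eta^4N/113$.
\end{proof}

\begin{remark}\label{rmk:nocap}
The last proof never uses the bound $c_j\le2$ on the high entries.
\end{remark}

\subsection{Upper Bounds}

In this subsection $0<\rho<1$ is arbitrary, $N=N(C,\gamma,\rho)$, and $S\subseteq[m]$ is fixed. Note that $N\ge1$, because $C\ne\{0\}$. We prove the following, which gives part 2 of Theorem~\ref{thm:main}.

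\begin{proposition}\label{prop:upper}
$\IS(C,(1+\eta)\gamma)=O\big(N\rho^{-1}\eta^{-2}\log^7(m\gamma/\eta)\big)$.
\end{proposition}

View a codeword $c$ as a partial concept: coordinate $j$ has label $1$ if $1\le c_j\le2$, label $0$ if $c_j\le1/\gamma$, and label $*$ otherwise. Let $C_\kappa=\{c\in C:c(S)\le\kappa\}$.

\subsubsection{Peeling Shattered Blocks}

\begin{lemma}\label{lem:peel}
For every $\kappa>0$ and every integer $d\ge1$, there is $X\subseteq S$ with $|X|\le43N\kappa/(\rho d)$ such that $C_\kappa$ shatters no $d$-subset of $S\setminus X$.
\end{lemma}

\begin{proof}
Let $A_1,\dots,A_r$ be a maximal family of disjoint $d$-subsets of $S$ shattered by $C_\kappa$, and let $X$ be their union. We may assume $r\ge1$, which forces $d\le\kappa$. Fix a codeword of $C_\kappa$ for each pattern on each block.

Select each block independently with probability $\theta=\rho d/(16\kappa)$. Call a pattern on $A_b$ \emph{good} if its codeword has weight at most $\rho d/2$ on the selected blocks other than $A_b$. The expectation of this weight is at most $\theta\kappa$, so a pattern is bad with probability at most $1/8$. By Markov's inequality, more than half of the patterns on $A_b$ are good with probability at least $3/4$. This event is independent of whether $A_b$ is selected.

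So in some outcome, at least $3\theta r/4$ selected blocks have more than $2^{d-1}$ good patterns. By the Sauer--Shelah lemma, each of them contains a set $A_b'$ of size at least $d/2$ that is shattered by its good patterns. The sets $A_b'$ form a $(\gamma,\rho)$-witness. Hence $N\ge3\theta rd/8$, which gives the bound on $|X|=rd$.
\end{proof}

\subsubsection{Choosing the Probabilities}

Set
\[
\eps=\frac\eta6,\qquad L=\lceil\log_2(m+1)\rceil,\qquad s_0=\frac{\eps}{4m^2},\qquad J=\Big\lceil\log_2\frac{2\gamma^2}{s_0}\Big\rceil+1,\qquad a=\frac{\eps}{2LJ},\qquad\Lambda=\frac{30JL^2}{\eps a}.
\]
Let $\calK$ be the set of powers of two in $[1/\gamma,\,2\gamma/s_0]$, so that $|\calK|\le J$. A \emph{rate} is a number $q\in\{2^{-1},\dots,2^{-L}\}$.

For $\kappa\in\calK$ and a rate $q$, apply Lemma~\ref{lem:peel} with $d(\kappa,q)=\lceil q\kappa/\Lambda\rceil$. Let $X_q$ be the union over $\kappa$ of the resulting sets. Then $|X_q|\le43NJ\Lambda/(\rho q)$.

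For $j\in S$, let $p_j$ be the smallest rate $q$ with $j\notin X_q$, and let $p_j=1$ if there is no such rate. If $p_j>2^{-L}$, then $j\in X_{p_j/2}$. Therefore
\begin{equation}\label{eq:size}
\sum_{j\in S}p_j\le m2^{-L}+\sum_q2q|X_q|\le1+\frac{86NLJ\Lambda}{\rho}=O\Big(\frac{NJ^3L^4}{\rho\eta^2}\Big).
\end{equation}
Write $S_q=\{j\in S:p_j=q\}$. By construction,
\begin{equation}\label{eq:noshatter}
\text{$C_\kappa$ shatters no subset of $S_q$ of size $d(\kappa,q)$, for every $\kappa\in\calK$ and every rate $q$.}
\end{equation}

\subsubsection{From Brackets to Codewords}

For $s\in[s_0,\gamma]$, let $\kappa(s)\in\calK$ be the power of two in $[1/s,2/s)$. The next lemma serves both upper bounds.

\begin{lemma}\label{lem:integrate}
Let $c(S)=1$, and let $w$ be supported in $S$ with entries in $[0,2^L]$. Let $(P_s)_{s>0}$ be a measurable family of subsets of $S$ such that
\begin{equation}\label{eq:bracket}
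\{j\in S:c_j\ge s\}\subseteq P_s\subseteq\{j\in S:c_j>s/\gamma\}.
\end{equation}
Suppose that $w_j=1$ for all $j\in S$ with $p_j=1$, and that for every $s\in[s_0,\gamma]$ and every rate $q$,
\begin{equation}\label{eq:conc}
\big|\,w(P_s\cap S_q)-|P_s\cap S_q|\,\big|\le\eps|P_s\cap S_q|+a\kappa(s).
\end{equation}
Then $z_j=\int_0^\infty\mathbf 1[j\in P_s]\,ds$ satisfies $c_j\le z_j\le\gamma c_j$ on $S$, and $|\ip wz-z(S)|\le3\eps\,z(S)$.
\end{lemma}

\begin{proof}
The bounds on $z_j$ follow from \eqref{eq:bracket}. In particular $z(S)\ge1$, and $P_s$ is empty for $s>\gamma$. We have $\ip wz-z(S)=\int_0^\gamma(w(P_s)-|P_s|)\,ds$.

The range $s<s_0$ contributes at most $s_0m2^L\le\eps$ in absolute value. By \eqref{eq:conc}, summed over the $L$ rates, the remaining range contributes at most
\[
\eps\,z(S)+La\int_{s_0}^\gamma\frac2s\,ds\le\eps\,z(S)+2LaJ=\eps\,z(S)+\eps.\qedhere
\]
\end{proof}

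\begin{proof}[Proof of Proposition~\ref{prop:upper}]
For each $\kappa\in\calK$ and each rate $q$, apply Lemma~\ref{lem:disamb} to $C_\kappa$ on $S_q$, using \eqref{eq:noshatter}. Call the resulting map $Q_{\kappa,q}$. It sends the zero codeword to the empty set. Let $\mathcal P_{\kappa,q}$ consist of all unions of at most $J$ of its values. Then $|\mathcal P_{\kappa,q}|\le2^{J(d-1)L^2}$, where $d=d(\kappa,q)$.

Sample $w$ with the probabilities $p_j$. We claim that, with probability at least $1-1/(10m)$, for all $\kappa$, $q$ and $P\in\mathcal P_{\kappa,q}$,
\begin{equation}\label{eq:good}
\big|\,w(P)-|P|\,\big|\le\eps|P|+a\kappa .
\end{equation}
If $d=1$, the only such $P$ is empty. Otherwise $q\kappa/\Lambda>d-1\ge1$. By \eqref{eq:chernoff}, a fixed $P$ fails with probability at most $2e^{-\eps a\kappa q/3}\le2e^{-10JL^2(d-1)}$. A union bound over $P$, $\kappa$ and $q$ bounds the failure probability by $2JLe^{-9JL^2}\le1/(10m)$.

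Assume \eqref{eq:good}, and let $c\in C$. If $c(S)=0$ there is nothing to prove, so scale to $c(S)=1$. For $s\in[s_0,\gamma]$ and each rate $q$, define
\[
P_s\cap S_q=\bigcup_{i\ge0,\ 2^is\le\gamma}Q_{\kappa(s),q}\big(c/(2^is)\big).
\]
Each argument belongs to $C_{\kappa(s)}$, and the union has at most $J$ terms, so it lies in $\mathcal P_{\kappa(s),q}$. The $i$th term contains every $j\in S_q$ with $2^is\le c_j\le2^{i+1}s$, and it contains no $j$ with $c_j\le s/\gamma$.

For all other values of $s$, and on the coordinates with $p_j=1$, let $P_s$ agree with $\{j\in S:c_j\ge s\}$. Then \eqref{eq:bracket} and \eqref{eq:conc} hold, and $P_s$ is piecewise constant in $s$. Lemma~\ref{lem:integrate} gives
\[
\ip wc\le\ip wz\le(1+3\eps)\gamma\qquad\text{and}\qquad\ip wc\ge\ip wz/\gamma\ge(1-3\eps)/\gamma .
\]
Since $3\eps=\eta/2$, the vector $w$ is a $(1+\eta)\gamma$-sparsifier. Its expected size is bounded by \eqref{eq:size}.
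\end{proof}

\subsubsection{Extracting the Square Root}

The brackets above depend on $S$, which a decoder does not know. We now use a single family of brackets on all of $[m]$, and pay for it with a larger sample.

\begin{proof}[Proof of Theorem~\ref{thm:sketch}, part 2]
A set shattered by $C$ is a witness with one block. So Lemma~\ref{lem:disamb} gives a map $Q$, defined on all of $C$, with at most $2^{DL^2}$ values. For $c\in C$, put
\[
\widetilde P_s=\bigcup_{i\ge0}Q\big(c/(2^is)\big)\qquad\text{and}\qquad z_j=\int_0^\infty\mathbf 1[j\in\widetilde P_s]\,ds .
\]
The vector $z$ does not depend on $S$, it scales linearly with $c$, and $c\le z\le\gamma c$.

Let $M$ be the least power of two with $M\ge2\gamma D$. The encoder keeps $j\in S$ with probability $p_j'=\min(1,Mp_j)$ and weight $w_j=1/p_j'$. It stores each kept index and its weight in $O(L)$ bits, and gives up if the sample exceeds ten times its expected size. By \eqref{eq:size}, this takes $DN\cdot\poly(\gamma,1/\eta,\log m)$ bits. The decoder outputs $\ip wz/\sqrt\gamma$.

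If $c(S)=0$, the output is $0$. So let $c(S)=1$ and $P_s=\widetilde P_s\cap S$, which satisfies \eqref{eq:bracket}. For $s\ge s_0$, at most $J$ terms of the union meet $S$. So, as $c$ and $s$ vary, $P_s$ ranges over a fixed family of at most $2^{JDL^2}$ sets.

We verify \eqref{eq:conc}. It is trivial if $Mq\ge1$ or if $P_s\cap S_q$ is empty. Otherwise take $j\in P_s\cap S_q$, so that $s/\gamma<c_j\le1$. Let $\kappa'\in\calK$ be the power of two in $[1/c_j,2/c_j)$. The codewords $c/c_j$ and $0$ show that $C_{\kappa'}$ shatters $\{j\}$. By \eqref{eq:noshatter}, $q\kappa'>\Lambda$. Since $\kappa'<2\gamma\kappa(s)$, we obtain $Mq\kappa(s)>D\Lambda$.

For each pair $(\kappa,q)$ with $Mq\kappa>D\Lambda$, the bound \eqref{eq:chernoff} shows that a fixed set violates \eqref{eq:conc} with probability at most $2e^{-10JDL^2}$. A union bound makes the total failure probability at most $1/(10m)$. The encoder gives up with probability at most $1/10$. Outside these two events, Lemma~\ref{lem:integrate} places the output between $(1-3\eps)/\sqrt\gamma$ and $(1+3\eps)\sqrt\gamma$, for every $c$ with $c(S)=1$.
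\end{proof}

\section{Classifying Infinite Families}

We now prove Theorem~\ref{thm:phases}.

\subsection{Lower Bounds}

\begin{lemma}\label{lem:familyLB}
If $K<\gamma(f)$, then some sums of $m$ terms need $\Omega(m)$ terms in every $K$-sparsifier. If diagonals exist for all $(k,\delta)$, then some sums need all $m$ terms.
\end{lemma}

\begin{proof}
If arbitrarily long lists are $\gamma$-shattered for some $\gamma>K$, apply Lemma~\ref{lem:block}.

For the other case, take an $(m,\delta)$-diagonal with $\delta=1/(4K^2m)$. Testing a $K$-sparsifier $w$ at $x_j$ gives $w_j\le K(1+m\delta)\le2K$. If some $w_i=0$, the estimate at $x_i$ is at most $2Km\delta f(a_i,x_i)<F(x_i)/K$, a contradiction.
\end{proof}

Applied to the weighted loss, this gives the $\Omega(m)$ bound for weighted sums when $K<\gamma_w(f)$.

It also shows that the unweighted size is unbounded in this range. Take a weighted sum that is hard for some $K'\in(K,\gamma_w(f))$. After scaling, its weights can be replaced by integer multiplicities while changing each by a factor of at most $K'/K$. A $K$-sparsifier of the resulting list gives a $K'$-sparsifier of the weighted sum with no more terms.

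\subsection{Upper Bounds}

\subsubsection{Samples of Constant Size}

\begin{lemma}\label{lem:sample}
Suppose that no list of length $D$ is $\gamma$-shattered, where $\gamma>1$, and let $\eps>0$. There is $s=s(D,\eps)$ with the following property. For every finitely supported distribution $\pi$ on $\mathcal A$, there is a list $T$ of $s$ points from its support such that, for all $x$,
\[
\E_Tf(\cdot,x)\le\gamma\,\E_\pi f(\cdot,x)+\eps M(x)\qquad\text{and}\qquad\E_\pi f(\cdot,x)\le\gamma\,\E_Tf(\cdot,x)+\eps M(x).
\]
Here $\E_T$ is the average over $T$, and $M(x)$ is the maximum of $f(\cdot,x)$ on the support of $\pi$.
\end{lemma}

\begin{proof}
It suffices to find $T$ such that, for all $x$ and all $u>0$,
\[
\Pr_T[f\ge u]\le\Pr_\pi[f>u/\gamma]+\eps\qquad\text{and}\qquad\Pr_\pi[f\ge u]\le\Pr_T[f>u/\gamma]+\eps .
\]
The lemma then follows by integrating over $0<u\le M(x)$.

We use the symmetrization argument of~\cite{VC71}. Draw independent lists $T$ and $T'$ of $s\ge2/\eps^2$ independent points from $\pi$. Suppose that $T$ violates one of the inequalities at $(x,u)$. By Chebyshev's inequality, with probability at least $1/2$ the list $T'$ estimates the relevant $\pi$-probability within $\eps/2$. In that case, the fraction of one list with $f\ge u$ exceeds the fraction of the other list with $f>u/\gamma$ by more than $\eps/2$.

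To bound the probability of this last event, condition on the $2s$ points, and swap the $i$th points of the two lists at random, independently for each $i$. Each pair $(x,u)$ defines a partial concept on the $2s$ positions, with label $1$ where $f\ge u$ and label $0$ where $f\le u/\gamma$. Lemma~\ref{lem:disamb} completes these concepts with at most $2^{D\lceil\log_2(2s+1)\rceil^2}$ sets.

On the event above, one of these sets has densities in the two lists that differ by more than $\eps/2$. By Hoeffding's inequality, a fixed set does so with probability at most $2e^{-\eps^2s/8}$. For $s$ large in terms of $D$ and $\eps$, the union bound is below $1/2$. Hence some $T$ violates neither inequality.
\end{proof}

\subsubsection{Unweighted Sums}

\begin{lemma}\label{lem:layers}
Suppose that $f$ has no $(k,\delta)$-diagonal. Every list of $m$ points can be partitioned into at most $1+\log_2m$ layers $G_l$ such that
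\[
\sum_l|G_l|\max_{a\in G_l}f(a,x)\le\frac{8k}{\delta}F(x)\qquad\text{for all }x.
\]
\end{lemma}

\begin{proof}
Consider a sublist $R$ of length $r$. Call a member $a$ \emph{exposed} if there is a query $x_a$ with $f(a,x_a)>0$ such that at most $r/(4k)$ members $b$ of $R$, including $a$ itself, have $f(b,x_a)\ge\delta f(a,x_a)$.

Suppose that at least $r/2$ members are exposed. Join two exposed members if this inequality holds for them in either order. The resulting graph has average degree at most $r/(2k)-2$. By Tur\'an's theorem it has an independent set of size $k$, and such a set is a $(k,\delta)$-diagonal. So fewer than $r/2$ members are exposed.

Starting from the whole list, repeatedly remove a layer $G_l$ of $\lceil r_l/2\rceil$ unexposed members from the current sublist, whose length is $r_l$. This produces at most $1+\log_2m$ layers.

Fix $x$. Let $M_l$ be the maximum of $f(\cdot,x)$ on $G_l$, and let $n(t)$ count the points of the whole list with $f(\cdot,x)>t$. If $\delta M_l>t\ge0$, then $n(t)>r_l/(4k)$, because the maximizer is unexposed. The lengths $r_l$ at least halve at each step, so $\sum_lr_l\mathbf 1[\delta M_l>t]\le8k\,n(t)$. Integrating over $t\ge0$ gives $\delta\sum_lr_lM_l\le8kF(x)$.
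\end{proof}

Now let $K>\gamma(f)$, and choose $\gamma\in(\gamma(f),K)$. There are $D$, $k$ and $\delta$ such that no list of length $D$ is $\gamma$-shattered and there is no $(k,\delta)$-diagonal.

Apply Lemma~\ref{lem:sample} to the uniform distribution on each layer $G_l$, and give each sampled point weight $|G_l|/s$. By Lemma~\ref{lem:layers}, the resulting sum $\widetilde F$ satisfies
\[
\widetilde F\le\gamma F+\frac{8k\eps}{\delta}F\qquad\text{and}\qquad F\le\gamma\widetilde F+\frac{8k\eps}{\delta}F .
\]
For a small enough constant $\eps$, this is a $K$-sparsifier with at most $s(1+\log_2m)$ terms.

\subsubsection{Weighted Sums}

Let $K>\gamma_w(f)$. Choose $\gamma$, $D$, $k$ and $\delta$ as above, but for the weighted loss. Write the sum as $F=\sum_if_i$, with the weights absorbed into the terms, and discard terms that vanish identically. Put
\[
\sigma_i=\sup_{x:\,F(x)>0}\frac{f_i(x)}{F(x)},\qquad\Sigma=\sum_i\sigma_i,\qquad g_i=\frac{f_i}{\sigma_i},\qquad\pi(i)=\frac{\sigma_i}{\Sigma}.
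\]
Each $g_i$ is again a weighted term. We have $g_i\le F$ and $F=\Sigma\cdot\E_\pi g_i$.

We claim that $\Sigma\le2k^2/\delta$. Choose $x_i$ with $g_i(x_i)>F(x_i)/2>0$, and draw $k$ independent indices from $\pi$. For two different draws $i$ and $j$, Markov's inequality gives $\Pr[g_j(x_i)\ge\delta F(x_i)/2]\le2/(\delta\Sigma)$. If $\Sigma>2k^2/\delta$, then some outcome avoids all these events, and it is a $(k,\delta)$-diagonal. This proves the claim.

Apply Lemma~\ref{lem:sample} to $\pi$, and let $\widetilde F=\Sigma\cdot\E_Tg_i$. Then $\widetilde F\le\gamma F+\eps\Sigma F$ and $F\le\gamma\widetilde F+\eps\Sigma F$. For a small enough constant $\eps$, this is a $K$-sparsifier with $O(1)$ terms.

\subsection{Sketches}

Suppose that $K^2<\gamma(f)$. Then for some fixed $\gamma>K^2$ and every $m$, there is either a $\gamma$-shattered list of length $m$ or an $(m,\delta)$-diagonal with $\delta$ as small as we like. The first is a witness with one block, apart from the upper bound on the high entries. The second is a witness whose blocks are singletons. Part 1 of Theorem~\ref{thm:sketch} and Remark~\ref{rmk:nocap} give a lower bound of $\Omega(m)$ bits.

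Suppose instead that $K^2>\gamma(f)$. Choose $\gamma\in(\gamma(f),K^2)$, and choose $D$, $k$ and $\delta$ as in the unweighted case. By part 2 of Theorem~\ref{thm:sketch}, it suffices to bound the size of $(\gamma,\rho)$-witnesses independently of the list.

Every block is $\gamma$-shattered, so it has fewer than $D$ points. Pick one representative in each block, together with a codeword for the pattern that is high only there. This codeword has off-block weight at most $D$, so it is at least $\delta$ on at most $D/\delta$ other representatives. If there were $k(2D/\delta+1)$ blocks or more, Tur\'an's theorem would give a $(k,\delta)$-diagonal. So $N=O(1)$, which completes the proof of Theorem~\ref{thm:phases}.

\begin{remark}\label{rmk:log}
The logarithm in the middle phase is necessary. Let $f(a,x)=\mathbf 1[a\le x]$ on the integers, so that $\gamma(f)=1$. Take $R^j$ copies of $j$ for $j=1,\dots,r$, where $R=\lceil4K^2\rceil$. A $K$-sparsifier puts weight at least $R^j/K$ on the points up to $j$, and at most $2KR^{j-1}$ on the points below $j$. So it keeps a copy of every $j$, and has size at least $r=\Omega(\log m)$.
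\end{remark}

\section{Applications}

We prove the three parts of Theorem~\ref{thm:apps}.

\subsection{Semialgebraic Losses}

If $f$ is semialgebraic, the sets $\{a:f(a,x)>\lambda\}$ form a semialgebraic family, which has finite VC dimension~\cite{GJ95}. A $\gamma$-shattered list with $\gamma>1$ is shattered by this family. So $\gamma(f)=1$ unless diagonals exist for all $(k,\delta)$. Part 1 now follows from Theorem~\ref{thm:phases} and Lemma~\ref{lem:familyLB}.

\subsection{Clustering in General Metrics}

Let $f(a,X)=\dist(a,X)^z$. Suppose that $k+2$ points are $\gamma$-shattered with $\gamma>3^z$, or that they form a diagonal with $\delta=3^{-z}$. Then for each point $a$ there are a set $X$ of at most $k$ centers and a radius $r\ge0$ such that $\dist(a,X)>3r$, while the other $k+1$ points are within $r$ of $X$.

Two of those other points share a center, so they are at distance at most $2r$. But $a$ is at distance more than $2r$ from each of the other points. This is impossible when $a$ belongs to a closest pair. Hence $\gamma(f)\le3^z$. The parameters $D$, $k$ and $\delta$ used in the upper bound do not depend on the metric space.

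For the lower bound, take $m$ points at mutual distance $2$. For each subset $B$, add a point $x_B$ at distance $3$ from the points of $B$ and at distance $1$ from the rest. Put the added points at mutual distance $2$. This is a finite metric, so it embeds isometrically in $\ell_\infty$. The $m$ points are $3^z$-shattered, and Lemma~\ref{lem:block} completes part 2.

\subsection{Metric Energies on Graphs}

Let $\ell=2k-1$, and let $C$ consist of the vectors $(d(u,v)^p)_{uv\in E}$. This code is closed under addition, since $(d_1^p+d_2^p)^{1/p}$ is again a pseudometric.

Fix $0<\eta<1/2$, and let $\gamma=(1+\eta)\ell^p$ and $\rho=\eta/(25k\ell^p)$. Given a $(\gamma,\rho)$-witness $A$, apply Lemma~\ref{lem:average} with $\beta=1/(2k)$. We claim that $A'$ contains no cycle of length at most $2k$.

Suppose that $e,e_1,\dots,e_r$ is such a cycle, so that $r\le\ell$. With probability at least $\beta(1-\beta)^\ell\ge1/(6k)$, the random set $B$ contains $e$ and none of the $e_i$. Conditioned on this event, the expectation of $\sum_iy^B_{e_i}$ is at most $12k\ell\rho$. Choose $B$ in the event for which this sum is at most $12k\ell\rho$. Since $v^B$ is a codeword, the triangle inequality and H\"older's inequality give
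\[
1\le v^B_e\le\ell^{p-1}\sum_iv^B_{e_i}\le\ell^p\Big(\frac1\gamma+12k\rho\Big)<\frac1{1+\eta}+\frac\eta2\le1,
\]
a contradiction. So $N(C,\gamma,\rho)\le2\Gamma_k(n)$. Proposition~\ref{prop:upper} now gives $(1+\eta)^2\ell^p$-sparsifiers with $\Gamma_k(n)\cdot\poly(\log n)$ edges, and $\eta$ can be any small constant.

For the lower bound, a graph attaining $\Gamma_{k-1}(n)$ has a bipartite subgraph with at least half of its edges, and this subgraph has no cycle shorter than $2k$. Given a set $B$ of its edges, assign length $\ell$ to the edges of $B$ and length $1$ to the others. Let $d$ be the shortest-path distance, truncated at $\ell$. Any other path between the endpoints of an edge uses at least $\ell$ edges, so $d$ agrees with the assigned length on every edge. Thus the whole edge set is $\ell^p$-shattered, and Lemma~\ref{lem:block} completes part 3.

\end{document}
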